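\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue,urlcolor=magenta]{hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Vol}{\mathrm{Vol}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Anisotropic weighted isoperimetric inequalities]{Anisotropic weighted isoperimetric inequalities by the divergence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two sharp inequalities of R.~Zhou and T.~Zhou which relate the anisotropic momentum, the anisotropic perimeter and the enclosed volume of a star-shaped and $F$-mean convex hypersurface in $\R^{n+1}$. The inverse anisotropic mean curvature flow is replaced by two applications of the divergence theorem to explicit vector fields. The same computation shows that Wulff shapes are the only extremals. We also extend the result to outward $F$-minimizing domains.
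\end{abstract}

\maketitle

\section{Introduction}

\subsection{Anisotropic weighted isoperimetric inequalities}

Let $F$ be a Minkowski norm on $\R^{n+1}$ with dual norm $F^0$. A closed hypersurface $\Sigma=\partial\Omega$ with outward unit normal $\nu$ has the anisotropic perimeter
\[
|\Sigma|_F=\int_\Sigma d\mu_F,\qquad d\mu_F=F(\nu)\,d\mu .
\]
The Wulff problem asks for the least value of $|\Sigma|_F$ when $\Vol(\Omega)$ is given. Its solutions are the translates and dilates of the Wulff shape $\W=\partial L$, where $L=\{F^0<1\}$; see \cite[Chapter 20]{Maggi}. We are concerned with inequalities in which a third quantity appears, the $p$-momentum $\int_\Sigma (F^0)^p\,d\mu_F$.

In the isotropic case, Bucur-Ferone-Nitsch-Trombetti \cite{BFNT} found the sharp lower bound for $\int_\Sigma|x|^2d\mu$ in terms of area and volume among convex sets, and deduced the Weinstock inequality in higher dimensions. Paoli-Trani \cite{PT} extended their bound to the anisotropic $p$-momentum. For star-shaped and strictly mean convex hypersurfaces, Gir\~ao-Rodrigues \cite{GR} proved
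\begin{equation}\label{eq-GR}
\int_\Sigma|x|\,d\mu\geq\frac{n}{n+1}|\mathbb S^n|^{-\frac1n}|\Sigma|^{1+\frac1n}+\Vol(\Omega).
\end{equation}
Kwong-Wei \cite{KW} treated the weights $|x|^k$ and observed that \eqref{eq-GR} implies the bound of \cite{BFNT}. The anisotropic form of \eqref{eq-GR} is the main theorem of R.~Zhou and T.~Zhou.

\begin{thm}[{\cite[Theorem 1.1]{ZZ}}]\label{thm-1}
Let $n\geq1$, and suppose that the smooth closed hypersurface $\Sigma=\partial\Omega\subset\R^{n+1}$ is star-shaped with respect to the origin and has anisotropic mean curvature $H_F\geq0$. Then every $P\in\R^{n+1}$ satisfies
\begin{equation}\label{eq-1}
\int_\Sigma F^0(x-P)\,d\mu_F\geq\frac{n}{(n+1)^{1+\frac1n}}\Vol(L)^{-\frac1n}|\Sigma|_F^{1+\frac1n}+\Vol(\Omega),
\end{equation}
with equality if and only if $\Sigma=a\W+P$ for some $a>0$.
\end{thm}

They deduced from it the inequality of Paoli-Trani in the same class.

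\begin{thm}[{\cite[Theorem 1.2]{ZZ}}]\label{thm-2}
For $\Sigma$ and $P$ as in Theorem \ref{thm-1} and every $p\geq1$,
\begin{equation}\label{eq-2}
\int_\Sigma\big(F^0(x-P)\big)^p\,d\mu_F\geq\Vol(L)^{-\frac p{n+1}}|\Sigma|_F\Vol(\Omega)^{\frac p{n+1}},
\end{equation}
with equality if and only if $\Sigma=a\W+P$ for some $a>0$.
\end{thm}

All of these works use the inverse mean curvature flow or its anisotropic version. The proof in \cite{ZZ} rests on the long time existence and convergence theorems of Andrews \cite{Andrews} for $n=1$ and Xia \cite{Xia17} for $n\geq2$. The flow requires $H_F>0$, so the case $H_F\geq0$ needs an approximation, followed by a separate variational argument for the equality case.

We prove both theorems with no flow and no approximation. The key is that they are two instances of the family of inequalities
\begin{equation}\label{eq-key}
\int_\Sigma\big(F^0(x-P)-R\big)\,d\mu_F\geq\Vol(\Omega)-\Vol(RL+P),\qquad R>0 .
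\end{equation}
We get \eqref{eq-1} when $RL$ has the anisotropic perimeter of $\Omega$, and \eqref{eq-2} when it has the volume of $\Omega$. To prove \eqref{eq-key}, we split the integrand into its negative and positive parts and apply the divergence theorem to each. The stability estimates of \cite{ZZ} are not considered here.

The two vector fields that we use are familiar. The first is the normal field of the dilates of $\Sigma$. It is a subcalibration of the exterior of $\Omega$, in the spirit of De~Philippis-Paolini \cite{DP}, and expresses the known fact that star-shaped mean convex domains are outward minimizing (see \cite{FM} for the isotropic, strictly mean convex case). The second is the radial field, which is a standard tool for weighted perimeters; see e.g.\ \cite{BDR,KW}. What appears to be new is to cut both off along the same Wulff shape and to use them on opposite sides of $\Sigma$.

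\subsection{Outward $F$-minimizing domains}

A bounded domain $\Omega$ is called outward $F$-minimizing if no bounded set of finite perimeter containing $\Omega$ has smaller anisotropic perimeter. Gao-Wei-Zhou \cite[Proposition 3.1]{GWZ} recently proved the isotropic case of the following theorem for $n\geq2$, using the weak inverse mean curvature flow, its calibration and its eventual smoothness. A small change in our argument gives it for every $F$.

\begin{thm}\label{thm-3}
Let $\Omega\subset\R^{n+1}$, $n\geq1$, be a bounded outward $F$-minimizing domain with smooth boundary $\Sigma$. Then for all $P\in\R^{n+1}$ and $k>0$,
\begin{equation}\label{eq-3}
\int_\Sigma\big(F^0(x-P)\big)^k d\mu_F\geq\frac n{n+k}|\W|_F^{-\frac kn}|\Sigma|_F^{1+\frac kn}+k\int_\Omega\big(F^0(x-P)\big)^{k-1}dx,
\end{equation}
with equality if and only if $\Sigma=a\W+P$ for some $a>0$.
\end{thm}

Section \ref{sec-prelim} fixes the notation. Section \ref{sec-proof} contains the whole proof of Theorems \ref{thm-1} and \ref{thm-2}. Theorem \ref{thm-3}, which is not needed for them, is proved in Section \ref{sec-outward}.

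\section{Preliminary}\label{sec-prelim}

\subsection{Minkowski norm and Wulff shape}

A Minkowski norm is a convex, positively $1$-homogeneous function $F$ on $\R^{n+1}$ such that, away from the origin, $F$ is smooth and positive and $D^2(\frac12F^2)$ is positive definite. We do not assume that $F$ is even. The dual $F^0(x)=\sup_{y\neq0}x\cdot y/F(y)$ is again a Minkowski norm, and for $x,y\neq0$ we have the standard relations (see e.g.\ \cite{Xia13})
\begin{equation}\label{eq-dual}
x\cdot y\leq F^0(x)F(y),\qquad F(DF^0(x))=F^0(DF(y))=1 .
\end{equation}
Moreover, for $y\neq0$,
\begin{equation}\label{eq-CS}
F^0(v)=1\ \text{ and }\ v\cdot y=F(y)\quad\Longrightarrow\quad v=DF(y),
\end{equation}
because the nonnegative function $z\mapsto F(z)-v\cdot z$ then vanishes at $y$.

From now on $P$ is fixed, and we write
\[
\rho(x)=F^0(x-P),\qquad Z(x)=\frac{x-P}{\rho(x)},\qquad L_R=\{\rho<R\},\qquad \W_R=\partial L_R=R\W+P .
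\]
The function $\rho$ is Lipschitz on $\R^{n+1}$ and smooth away from $P$. By \eqref{eq-dual} and Euler's identity, away from $P$ we have
\begin{equation}\label{eq-Z}
F(D\rho)=F^0(Z)=D\rho\cdot Z=1,\qquad \dv Z=\frac n\rho .
\end{equation}
On $\W_R$ the outward unit normal is $\nu=D\rho/|D\rho|$, so $(x-P)\cdot\nu=R/|D\rho|=RF(\nu)$. Integrating over $\W_R$ gives
\begin{equation}\label{eq-W}
R\,|\W_R|_F=(n+1)\Vol(L_R)=(n+1)R^{n+1}\Vol(L).
\end{equation}

\subsection{Anisotropic mean curvature}

The anisotropic normal of $\Sigma$ is $\nu_F=DF(\nu)$. It satisfies $F^0(\nu_F)=1$ and $\nu_F\cdot\nu=F(\nu)$. Since $D^2F(\nu)\nu=0$, the differential $d\nu_F$ maps $T_x\Sigma$ to itself, and $H_F(x)$ is its trace. We call $\Sigma$ $F$-mean convex if $H_F\geq0$. As in \cite{Xia17,ZZ}, star-shaped with respect to the origin means that $\Sigma$ is the radial graph of a smooth positive function on $\mathbb S^n$. In particular, $0\in\Omega$ and $x\notin T_x\Sigma$ for all $x\in\Sigma$.

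\section{Proof of Anisotropic Weighted Isoperimetric Inequalities}\label{sec-proof}

In this section $\Sigma=\partial\Omega$ is star-shaped with respect to the origin and $F$-mean convex. We extend $\nu_F$ to a smooth vector field $\xi$ on $\R^{n+1}\setminus\{0\}$ by
\[
\xi(tx)=\nu_F(x),\qquad x\in\Sigma,\ t>0 .
\]

\begin{lem}\label{lem-xi}
We have $F^0(\xi)=1$ and $\dv\xi\geq0$.
\end{lem}

\begin{proof}
The first claim holds because $F^0(\nu_F)=1$. At $x\in\Sigma$ we have $\R^{n+1}=T_x\Sigma\oplus\R x$. The linear map $D\xi(x)$ equals $d\nu_F$ on the first summand and vanishes on the second, so its trace is $H_F(x)$. By homogeneity, $\dv\xi(tx)=H_F(x)/t\geq0$.
\end{proof}

\begin{prop}\label{prop-key}
For every $R>0$,
\begin{equation}\label{eq-prop}
\int_\Sigma(\rho-R)\,d\mu_F\geq\Vol(\Omega)-\Vol(L_R),
\end{equation}
with equality if and only if $\Omega=L_R$.
\end{prop}

\begin{proof}
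Write $s_+=\max\{s,0\}$. On $\R^{n+1}\setminus\Omega$ the field $(R-\rho)_+\xi$ is Lipschitz and has compact support. We have $\xi\cdot\nu=F(\nu)$ on $\Sigma$, and $D\rho\cdot\xi\leq F(D\rho)F^0(\xi)=1$ away from $P$. The divergence theorem on the exterior of $\Omega$, whose outward normal is $-\nu$, and Lemma \ref{lem-xi} give
\begin{equation}\label{eq-in}
\int_\Sigma(R-\rho)_+\,d\mu_F=\int_{L_R\setminus\Omega}\big(D\rho\cdot\xi-(R-\rho)\dv\xi\big)\,dx\leq\Vol(L_R\setminus\Omega).
\end{equation}
The field $(\rho-R)_+Z$ vanishes near $P$ and is Lipschitz on $\overline\Omega$. We have $Z\cdot\nu\leq F^0(Z)F(\nu)=F(\nu)$. The divergence theorem on $\Omega$ and \eqref{eq-Z} give
\begin{equation}\label{eq-out}
\int_\Sigma(\rho-R)_+\,d\mu_F\geq\int_{\Omega\setminus L_R}\Big(1+\frac{n(\rho-R)}{\rho}\Big)dx\geq\Vol(\Omega\setminus L_R).
\end{equation}
Subtracting \eqref{eq-in} from \eqref{eq-out} proves \eqref{eq-prop}.

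Suppose that equality holds. Then the last inequality of \eqref{eq-out} is an equality, so the open set $\Omega\setminus\overline{L_R}$ is empty. Equality in \eqref{eq-in} gives $D\rho\cdot\xi=1$ and $\dv\xi=0$ on the open set $U=L_R\setminus(\overline\Omega\cup\{P\})$. By \eqref{eq-CS} and \eqref{eq-Z}, both $\xi$ and $Z$ equal $DF(D\rho)$ on $U$. Since $\dv Z>0$, the set $U$ is empty as well. Hence $\overline\Omega=\overline{L_R}$, that is, $\Omega=L_R$. Conversely, both sides of \eqref{eq-prop} vanish when $\Omega=L_R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}]
Choose $R$ with $|\W_R|_F=|\Sigma|_F$. By \eqref{eq-W} we have $R|\Sigma|_F=(n+1)\Vol(L_R)$, so \eqref{eq-prop} reads
\[
\int_\Sigma\rho\,d\mu_F\geq\frac n{n+1}R\,|\Sigma|_F+\Vol(\Omega),\qquad\text{where } R=\Big(\frac{|\Sigma|_F}{(n+1)\Vol(L)}\Big)^{\frac1n}.
\]
This is \eqref{eq-1}. Equality forces $\Sigma=\W_R$. Conversely, if $\Sigma=\W_a$, then $R=a$ and equality holds.
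\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2}]
Now choose $R$ with $\Vol(L_R)=\Vol(\Omega)$. By Jensen's inequality and \eqref{eq-prop},
\[
\frac1{|\Sigma|_F}\int_\Sigma\rho^p\,d\mu_F\geq\Big(\frac1{|\Sigma|_F}\int_\Sigma\rho\,d\mu_F\Big)^p\geq R^p=\Big(\frac{\Vol(\Omega)}{\Vol(L)}\Big)^{\frac p{n+1}} .
\]
This is \eqref{eq-2}. Again equality forces $\Sigma=\W_R$, and it holds whenever $\Sigma=\W_a$.
\end{proof}

\section{Proof for Outward $F$-minimizing Domains}\label{sec-outward}

Star-shapedness and $F$-mean convexity entered the proof of \eqref{eq-prop} only through \eqref{eq-in}. For an outward $F$-minimizing domain, that estimate follows by comparing $\Omega$ with $\Omega\cup L_s$.

\begin{proof}[Proof of Theorem \ref{thm-3}]
Choose $R$ with $|\W_R|_F=|\Sigma|_F$. For all but countably many $s>0$, the set $\Sigma\cap\W_s$ has zero area. For such $s$ the anisotropic perimeter of $\Omega\cup L_s$ is $|\Sigma\setminus L_s|_F+|\W_s\setminus\Omega|_F$ (see \cite[Theorem 16.3]{Maggi}). By hypothesis this is at least $|\Sigma|_F$, so
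\[
|\Sigma\cap L_s|_F\leq|\W_s\setminus\Omega|_F .
\]
Multiply by $ks^{k-1}$ and integrate over $(0,R)$. Since $F(\nu)=1/|D\rho|$ on $\W_s$, Fubini's theorem and the coarea formula give
\begin{equation}\label{eq-in-k}
\int_\Sigma(R^k-\rho^k)_+\,d\mu_F\leq k\int_{L_R\setminus\Omega}\rho^{k-1}dx .
\end{equation}
As in \eqref{eq-out}, the field $(\rho^k-R^k)_+Z$ gives
\begin{equation}\label{eq-out-k}
\int_\Sigma(\rho^k-R^k)_+\,d\mu_F\geq k\int_{\Omega\setminus L_R}\rho^{k-1}dx+n\int_{\Omega\setminus L_R}\frac{\rho^k-R^k}{\rho}\,dx .
\end{equation}
By the coarea formula, $k\int_{L_R}\rho^{k-1}dx=\frac k{n+k}R^k|\W_R|_F$. Subtracting \eqref{eq-in-k} from \eqref{eq-out-k}, we therefore obtain
\[
\int_\Sigma\rho^k\,d\mu_F-k\int_\Omega\rho^{k-1}dx\geq\frac n{n+k}R^k|\Sigma|_F+n\int_{\Omega\setminus L_R}\frac{\rho^k-R^k}{\rho}\,dx .
\]
The last term is nonnegative and $R^n=|\Sigma|_F/|\W|_F$, so \eqref{eq-3} follows.

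If equality holds in \eqref{eq-3}, then the last term vanishes and $\Omega\subset L_R$. Suppose that some point of $\W_R$ lies outside $\overline\Omega$. Since $H_F=n/R>0$ on $\W_R$, a small inward variation of $\W_R$ near this point strictly decreases the anisotropic perimeter. This produces a domain containing $\Omega$ with anisotropic perimeter less than $|\W_R|_F=|\Sigma|_F$, a contradiction. Hence $\W_R\subset\overline\Omega\setminus\Omega=\Sigma$, and $|\W_R|_F=|\Sigma|_F$ forces $\Sigma=\W_R$. Conversely, if $\Sigma=\W_a$, then $R=a$ and both sides of \eqref{eq-3} equal $R^k|\Sigma|_F$.
\end{proof}

\end{document}
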